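\documentclass[10pt,a4paper]{article}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\def\C{\mathbb C}
\def\we{\wedge}
\def\ep{\epsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Liouville theorem for complex Hessian equations\\ via complex reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dinew and Ko\l odziej that a
bounded maximal $m$-subharmonic function in $\C^n$ with bounded gradient
is constant. The function is compared, on a small ball, with the mean of
$n$ of its mirror images. No induction on the dimension, limit functions
or Hessian measures are needed, and the gradient bound can be weakened to
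uniform continuity.
\end{abstract}

\section*{Introduction}

The homogeneous complex Hessian equation
$$
(dd^cu)^m\we\beta^{n-m}=0
$$
($\beta$ the Euclidean K\"ahler form, $1\le m\le n$) singles out the
maximal functions among the locally bounded $m$-subharmonic ones
(\cite{Bl}). Its bounded entire solutions are constant for $m=1$, being
harmonic, and for $m=n$, being subharmonic on every complex line. For
$1<m<n$ neither reason applies. The equation is degenerate, and there are
nonconstant bounded $m$-subharmonic functions, such as
$\max\{-|z|^{2-2n/m},-1\}$.

Dinew and Ko\l odziej \cite{DK} proved that bounded entire solutions with
bounded gradient are nevertheless constant. Combined with the second order
estimate of Hou, Ma and Wu \cite{HMW} and a blow-up argument, this gave
the gradient estimate, and hence the solvability, for the complex Hessian
equation on compact K\"ahler manifolds. Chu and Liu \cite{CL} and Guo and
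Song \cite{GS} have recently obtained that estimate by methods which
bypass the Liouville theorem.

The proof of the Liouville theorem in \cite{DK} is an induction on $n$
with two cases. If some directional derivative is small in the mean on a
sequence of large balls, then a limit of translated and rotated copies of
$u$ is a solution in fewer variables. Otherwise an average of $u^2$ is
strictly $m$-subharmonic on a suitable set, and one combines Cartan's
lemma with repeated use of the comparison principle. The scheme was
adapted to other equations by Tosatti and Weinkove \cite{TW} and by
Sz\'ekelyhidi \cite{Sz}. Its most general version known to us is that of
Fang, Ma and Wu \cite{FMW}. It covers H\"older continuous solutions and
again proceeds by reduction of the dimension.

This note gives a direct proof, which uses only Taylor's formula, the
definition of maximality and the first properties of $m$-subharmonic
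functions.

\begin{theorem}[\bf Main result]\label{main}
Let $1\le m\le n$. Every bounded, uniformly continuous, maximal
$m$-subharmonic function in $\C^n$ is constant. In particular this holds
for bounded maximal $m$-subharmonic functions with bounded gradient.
\end{theorem}

As in \cite{DK}, bounded gradient means that the function is globally
Lipschitz. We study the largest increment of $u$ along a vector $h$,
\begin{equation}\label{M}
M(h):=\sup_{x\in\C^n}\big(u(x+h)-u(x)\big),\qquad h\in\C^n .
\end{equation}

\begin{theorem}[\bf Maximum principle for increments]\label{key}
Let $u$ be a uniformly continuous maximal $m$-subharmonic function in
$\C^n$. Suppose that $\psi$ is a real $\mathcal C^2$ function near a point
$a$ and that $M-\psi$ has a local maximum at $a$. Then the Levi form of
$\psi$ at $a$ is nonnegative.
\end{theorem}

Theorem \ref{main} follows by applying this to one explicit function
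$\psi$. Theorem \ref{key} also has the following consequence, which
explains why the case $1<m<n$ behaves like the case $m=n$. It is not
needed for the main result.

\begin{theorem}\label{psh}
For $u$ as in Theorem \ref{key} the function $M$ is plurisubharmonic. If
$M(h)=o(\log|h|)$ as $|h|\to\infty$, then $u$ is constant.
\end{theorem}

Several ingredients are borrowed. Testing $u(y)-u(x)$ against a concave
function of $|y-x|$ is the method of Ishii and Lions \cite{IL}. The use of
a reflection to move the two points comes from the mirror coupling of
Lindvall and Rogers \cite{LR}. That a modulus of continuity satisfies a
differential inequality of its own is the theme of the work of Andrews and
Clutterbuck (see \cite{A}). Competitors built from $u$ and holomorphic
symmetries go back to Walsh \cite{Wa} and to Bedford and Taylor \cite{BT}.
For Hessian equations, a two-point comparison with a logarithmic penalty
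appears in \cite{CL}, following work of Cheng and Xu. The step which we
have not seen elsewhere is to average over $n$ {\it complex} reflections,
along a basis of directions in which the Levi form of $\psi$ is negative.
This turns one negative direction into a strict inequality in all
directions, and so takes the place of uniform ellipticity.

\section{Preliminaries}

We write $\langle z,w\rangle=\sum_k z_k\bar w_k$ and $\beta=dd^c|z|^2$.
The Levi form of a real $\mathcal C^2$ function $\psi$ at $a$ is
$$
L(w)=\sum_{j,k=1}^n
\frac{\partial^2\psi}{\partial z_j\partial\bar z_k}(a)\,w_j\bar w_k .
$$
The next two definitions are B\l ocki's \cite{Bl}, in the form used in
\cite{DK}.

\begin{definition}
A $\mathcal C^2$ function $v$ is $m$-subharmonic ($m$-sh) when
$(dd^cv)^k\we\beta^{n-k}\ge0$ for $1\le k\le m$. An arbitrary subharmonic
function $u$ is $m$-sh when the current
$dd^cu\we dd^cv_1\we\cdots\we dd^cv_{m-1}\we\beta^{n-m}$ is nonnegative for
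all $m$-sh functions $v_1,\dots,v_{m-1}$ of class $\mathcal C^2$.
\end{definition}

\begin{definition}
An $m$-sh function $u$ in $\C^n$ is maximal when each $m$-sh function $v$
in $\C^n$ with $v\le u$ outside a compact set satisfies $v\le u$
everywhere.
\end{definition}

We shall use three standard properties.
\begin{enumerate}
\item[(i)] Convex combinations of $m$-sh functions are $m$-sh, and so is
the sum of an $m$-sh function and a pluriharmonic one.
\item[(ii)] If $u$ is $m$-sh in $\C^n$, $p\in\C^n$ and $R$ is unitary, then
$z\mapsto u(p+Rz)$ is $m$-sh. It is maximal if $u$ is.
\item[(iii)] Being $m$-sh is a local property, and the maximum of two
$m$-sh functions is $m$-sh.
\end{enumerate}
The first two hold because the defining inequality is linear in $dd^cu$
and because $\beta$ is invariant under $z\mapsto p+Rz$. For the third see
\cite{Bl}. Maximality will be applied in the following familiar form.

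\begin{lemma}\label{ball}
Let $u,v$ be continuous $m$-sh functions in $\C^n$, with $u$ maximal. If
$v\le u$ on the boundary of a ball $B$, then $v\le u$ in $B$.
\end{lemma}

\begin{proof}
For $\eta>0$ consider the function equal to $\max\{u,v-\eta\}$ in $B$ and
to $u$ elsewhere. It coincides with $u$ near $\partial B$, so it is $m$-sh
by (iii). By maximality it does not exceed $u$. Let $\eta\to0$.
\end{proof}

Finally, let $u$ be uniformly continuous. Then the function $M$ in
(\ref{M}) is finite, as one sees by cutting $h$ into short steps. It
vanishes at $0$, and it is continuous because
$$
|M(h)-M(h')|\le\sup_x|u(x+h)-u(x+h')| .
$$
If $u$ is bounded, so is $M$. If $M\le0$, then $u$ is constant.

\section{The Liouville theorem -- reduction to a maximum principle}

\begin{proof}[Proof of Theorem \ref{main}]
If $u$ is not constant, then $M(b)>0$ for some $b$. Since $M$ is
continuous and $M(0)=0$, there is $\rho>0$ such that $M(h)<M(b)/2$ for
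$|h|\le\rho$. Put
$$
\psi(h)=\ep\sqrt{\log^+(|h|/\rho)},
$$
where $\log^+=\max\{\log,0\}$ and $\ep>0$ is so small that
$\psi(b)<M(b)/2$.

As $M$ is bounded, the continuous function $M-\psi$ tends to $-\infty$ at
infinity, and so attains its maximum at some point $a$. The maximum
exceeds $M(b)/2$, whence $|a|>\rho$. Thus $\psi$ is smooth near $a$, and
$t:=\log(|a|/\rho)>0$. For small $\zeta\in\C$ we have
$\psi(e^\zeta a)=\ep\sqrt{t+\re\zeta}$. Therefore the Levi form $L$ of
$\psi$ at $a$ satisfies
$$
L(a)=\frac{\partial^2}{\partial\zeta\partial\bar\zeta}\,
\psi(e^\zeta a)\Big|_{\zeta=0}=-\frac{\ep}{16}\,t^{-3/2}<0 .
$$
This contradicts Theorem \ref{key}.
\end{proof}

\section{Maximum principle for increments of maximal $m$-subharmonic
functions}

\begin{proof}[Proof of Theorem \ref{key}]
Let $L$ be the Levi form of $\psi$ at $a$. Since $M-\psi$ has a local
maximum at $a$, Taylor's formula for $\psi$ gives
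\begin{equation}\label{taylor}
M(a+h)\le M(a)+\re P(h)+L(h)+o(|h|^2),\qquad h\to0,
\end{equation}
where $P$ is a holomorphic polynomial with $P(0)=0$.

Suppose that the open cone $\{L<0\}$ is nonempty. Then it contains a basis
$w_1,\dots,w_n$ of $\C^n$ consisting of unit vectors (not necessarily
orthogonal). Consider the complex reflections
$$
R_jz=z-2\langle z,w_j\rangle w_j,\qquad j=1,\dots,n,
$$
which are unitary maps. No nonzero vector is orthogonal to all the $w_j$,
so for some $c>0$ and all $z$
$$
\frac1n\sum_{j=1}^nL(R_jz-z)
=\frac4n\sum_{j=1}^nL(w_j)\,|\langle z,w_j\rangle|^2\le-2c|z|^2 .
$$
Put $h=R_jz-z$ in (\ref{taylor}) and average over $j$. For a sufficiently
small $r>0$ we obtain
\begin{equation}\label{sphere}
\frac1n\sum_{j=1}^nM(a+R_jz-z)\le M(a)+\re Q(z)-cr^2
\qquad\text{for }|z|=r,
\end{equation}
where $Q(z)=\frac1n\sum_jP(R_jz-z)$ is a holomorphic polynomial with
$Q(0)=0$.

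Now take any $x\in\C^n$. By (i) and (ii) the function
$$
v(z)=\frac1n\sum_{j=1}^nu(x+a+R_jz)-\re Q(z)-M(a)+cr^2
$$
is $m$-sh in $\C^n$. By the definition of $M$,
$$
u(x+a+R_jz)\le u(x+z)+M(a+R_jz-z),
$$
so (\ref{sphere}) shows that $v(z)\le u(x+z)$ for $|z|=r$. The function
$u(x+\cdot)$ is maximal, and Lemma \ref{ball} yields $v(0)\le u(x)$. In
other words,
$$
u(x+a)-u(x)\le M(a)-cr^2 .
$$
Neither $c$ nor $r$ depends on $x$. Taking the supremum over $x$ we get
$M(a)\le M(a)-cr^2$, which is absurd.
\end{proof}

The proof of the main result is now complete. The remaining theorem
follows from Theorem \ref{key} by a standard test function argument.

\begin{proof}[Proof of Theorem \ref{psh}]
Suppose that the continuous function $M$ violates the submean value
inequality on some disc. Choose complex affine coordinates $(h_1,h')$ in
which this disc is $\{|h_1|\le1,\ h'=0\}$. Such a change does not affect
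the nonnegativity of a Levi form. Approximating $M$ on the boundary circle
by a trigonometric polynomial, we find a harmonic polynomial $H(h_1)$ with
$M<H$ on the circle and $M>H$ at the center. Let
$$
\psi(h)=H(h_1)-\ep|h_1|^2+A|h'|^2 .
$$
For $\ep>0$ small, and then $A$ large, $M-\psi$ is negative on the boundary
of $\{|h_1|\le1,\ |h'|\le1\}$ and positive at its center. So it has an
interior maximum. But the Levi form of $\psi$ is everywhere negative in the
$h_1$ direction, contrary to Theorem \ref{key}.

Thus $M$ is plurisubharmonic. A subharmonic function in $\C$ of growth
$o(\log|\zeta|)$ is constant. Applying this on complex lines through $0$,
we see that the growth assumption forces $M\equiv M(0)=0$.
\end{proof}

For $m\ge2$ the condition $o(\log|h|)$ cannot be relaxed to $O(\log|h|)$.
Indeed, $u=\log(1+|z_1|^2)$ is Lipschitz and plurisubharmonic, it is a
maximal $m$-sh function because $(dd^cu)^2=0$, and
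$M(h)\le\log(2+2|h|^2)$.

Our argument depends on unitary invariance, so it does not reach the
anisotropic equations treated in \cite{FMW}. It also depends on the
continuity of $M$, and it does not decide whether uniform continuity can
be dropped from Theorem \ref{main}.

\end{document}
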